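\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{st}{6pt}{6pt}{\itshape}{}{\scshape}{.}{1em}{}
\newtheoremstyle{ex}{6pt}{6pt}{}{}{\scshape}{.}{1em}{}
\theoremstyle{st}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{ex}
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\su}{\mathrm{succ}}

\title{Composable dinatural transformations are canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse of the theorem that canonical transformations are dinatural. In a cartesian closed category that is not a preorder, consider a class of dinatural transformations between cartesian closed functors, closed under substitution and under composition with canonical transformations. All its members are canonical as soon as those of type $(p\to p)\times p\vdash p$ are Church numerals. This proviso holds automatically in the categories of sets, posets, partial equivalence relations and simplicial sets, among others. In these categories a transformation composes exactly when it is canonical. The result extends to positive occurrences of coproducts and fails for negative ones.
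\end{abstract}

\section{Introduction}

The purpose of this paper is to determine which dinatural transformations between cartesian closed functors can be composed. Dinaturality was introduced by Dubuc and Street \cite{DS70}, after Eilenberg and Kelly \cite{EK66}, and it is not preserved by composition. Two remedies have been studied.

The first is geometrical. Petri\'c \cite{P03} attached graphs to transformations and proved that a pair of graphs guarantees a dinatural composite in every category iff it has no alternating loop (see also \cite{MS21}). When a loop is present, this criterion leaves open what happens to a given transformation in a given category.

The second remedy is to look for classes of dinatural transformations that are closed under composition, as proposed in \cite{BFSS90} for the semantics of polymorphism. The basic example is the class of \emph{canonical} transformations, those defined by $\lambda$-terms. Their dinaturality was proved by Girard, Scedrov and Scott \cite{GSS92} for cartesian closed categories, and by Petri\'c \cite{P03} for bicartesian closed categories.

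We show that the second remedy yields nothing beyond its basic example, unless it already yields a nonstandard number. Call a transformation \emph{composable} if its substitution instances remain dinatural when composed with canonical transformations. Every member of a calculus of dinatural transformations that extends the canonical calculus must have this property. For a cartesian closed category $\C$ that is not a preorder, we prove the following.
\begin{enumerate}
\item A class of dinatural transformations closed under these operations consists of canonical transformations iff its members of type $(p\to p)\times p\vdash p$ are Church numerals (Theorem~\ref{main}). Nothing else is assumed about $\C$.
\item Suppose $\C$ has a natural numbers object whose global elements are all numerals, and its identity functor has no natural endomorphism except the identity. Then the composable transformations are exactly the canonical ones. In the presence of finite limits both conditions are also necessary (Theorem~\ref{nno}).
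\item In such a category, dinatural transformations are closed under composition iff all of them are canonical (Corollary~\ref{dich}). So compositionality and full completeness of the dinatural semantics are the same property.
\end{enumerate}
In Section~5 these results are extended to types with positive occurrences of coproducts. Two examples show that they fail in the category of sets for negative occurrences.

\medskip\noindent
{\bf Notation.} As in \cite{P03}, we write $f:X\vdash Y$ for a morphism and $X\to Y$ for an exponential object; occasionally we write $Y^X$ for the latter. \emph{Formulae} are built from the letters $p,q,x,y,\ldots$ and the constant $\I$ with $\times$ and $\to$. The connective $+$ and the constant $\Oh$ appear only in Section~5. We suppress the bracketing of finite products.

\medskip\noindent
{\bf Cartesian closed categories.} Throughout, $\C$ is a cartesian closed category with chosen structure, and \emph{$\C$ is not a preorder}. Its terminal object is $1$. We calculate in the $\lambda$-calculus of $\C$ (see \cite{LS86}). Thus $a\in X$ means that $a$ is a generalized element, i.e.\ a morphism into $X$ from some stage, and an equation with variables is an equation between morphisms. We do not assume that $\C$ is well-pointed. It will therefore matter whether $g$ is a morphism $g:X\vdash Y$ or merely an element $g\in(X\to Y)$. Dinaturality is always assumed only with respect to morphisms.

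\section{Composable transformations}

An \emph{assignment} $Z$ gives an object $Z_q$ for every letter $q$. A morphism $f:Z\vdash Z'$ of assignments is a family $f_q:Z_q\vdash Z'_q$. Every formula $A$ determines a functor $A(Z,Z')$, contravariant in $Z$ and covariant in $Z'$. The first argument fills the negative occurrences of letters and the second the positive ones. On morphisms, $q(f,g)=g_q$, products are treated componentwise, and
\[
(A\to B)(f,g)(h)=B(f,g)\circ h\circ A(g,f).
\]
These clauses are $\lambda$-terms in the $f_q$ and $g_q$, so they also make sense for elements of exponential objects. We write $A[Z]$ for $A(Z,Z)$.

A \emph{transformation} $\varphi:A\vdash B$ is a family of morphisms $\varphi_Z:A[Z]\vdash B[Z]$ that depends on only finitely many of the objects $Z_q$. It is \emph{dinatural} if for every $f:Z\vdash Z'$
\begin{equation}\tag{D}
B(1,f)\circ\varphi_Z\circ A(f,1)=B(f,1)\circ\varphi_{Z'}\circ A(1,f)
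\end{equation}
as morphisms $A(Z',Z)\vdash B(Z,Z')$. It is equivalent to require this for one letter at a time. We shall use three special cases of (D).
\begin{itemize}
\item If $f$ is invertible, (D) says that $\varphi$ commutes with transport along $f$.
\item If the letters at which $f$ is not the identity occur in $A$ and $B$ only positively, or only negatively, (D) is ordinary naturality.
\item A dinatural transformation does not depend on a letter absent from its type. (Take $f_q:Z_q\vdash 1$.)
\end{itemize}

A transformation is \emph{canonical} if it is defined by a typed $\lambda$-term with pairs. Equivalently, it is built from the structural morphisms of a cartesian closed category by $\circ$, $\times$ and $\to$. Every canonical transformation is dinatural \cite{GSS92,P03}.

A \emph{substitution} $\sigma$ gives a formula $\sigma(q)$ for every letter $q$. Let $\sigma(Z,Z')$ be the assignment $q\mapsto\sigma(q)(Z,Z')$, and let $\sigma[Z]=\sigma(Z,Z)$. The \emph{instance} $\varphi\sigma:A\sigma\vdash B\sigma$ of $\varphi$ is given by $(\varphi\sigma)_Z=\varphi_{\sigma[Z]}$. The next lemma is a case of the horizontal composition of \cite{MS21}. It shows that substitution by itself is harmless.

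\begin{lemma}\label{subst}
Every instance of a dinatural transformation is dinatural.
\end{lemma}

\begin{proof}
Let $f:Z\vdash Z'$, and put $S=\sigma(Z',Z)$, $T=\sigma(Z,Z')$ and $d=\sigma(f,f):S\vdash T$. Then $d=b\circ a$, where $a=\sigma(f,1):S\vdash\sigma[Z]$ and $b=\sigma(1,f):\sigma[Z]\vdash T$. The left-hand side of (D) for $\varphi\sigma$ is $B(a,b)\circ\varphi_{\sigma[Z]}\circ A(b,a)$. By dinaturality of $\varphi$ along $a$, this equals $B(1,d)\circ\varphi_S\circ A(d,1)$. The factorization of $d$ through $\sigma[Z']$ gives the same value for the right-hand side.
\end{proof}

A \emph{composite of} $\varphi:A\vdash B$ is a transformation
\[
\beta\circ(\varphi\sigma\times 1_F)\circ\alpha,
\]
where $\sigma$ is a substitution, $F$ is a formula, and $\alpha$ and $\beta$ are canonical. In other words, it has the form $a\mapsto t'(a,\varphi\sigma(t(a)))$ for $\lambda$-terms $t$ and $t'$. A composite of a composite of $\varphi$ is again a composite of $\varphi$.

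We say that $\varphi$ is \emph{composable} if all its composites are dinatural. A class $\K$ of dinatural transformations is \emph{closed} if it contains the composites of its members. The composable transformations form the largest closed class, and this class contains the canonical transformations.

A \emph{number} is a transformation of type $(p\to p)\times p\vdash p$. The canonical numbers are the \emph{Church numerals} $(f,e)\mapsto f^m(e)$, for $m\geq 0$.

\begin{example}\label{fix}
In the category of sets let $\varphi(f,e)$ be $f(e)$ if $f$ has a fixed point, and $e$ otherwise. (Dinatural transformations of this type are studied in \cite{PR98}.) This number is dinatural, because $w\circ g$ has a fixed point iff $g\circ w$ has one.

It is not composable. Substitute $y\to p$ for $p$ and form the composite
\[
(W,a)\mapsto\varphi\bigl(\lambda h.\lambda\xi.\,W(\xi)(h(\xi)),\;a\bigr)
\]
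of type $(y\to(p\to p))\times(y\to p)\vdash y\to p$. Interpret $p$ and $y$ by $\{0,1\}$. Let $W(0)$ be constantly $1$, let $W(1)$ be the transposition, and let $a$ be constantly $0$. The result has the value $0$ at $\xi=0$. If we first restrict $W$ and $a$ to $\{0\}$, it has the value $1$ there. So the composite is not natural in $y$.
\end{example}

\begin{example}\label{fin}
In the category of finite sets let $\varphi(f,e)=f^\omega(e)$, where $f^\omega$ is the idempotent positive power of $f$. On finitely many given sets $\varphi$ agrees with a Church numeral, so it is composable. It is not canonical.
\end{example}

We consider two conditions on a closed class $\K$.
\begin{itemize}
\item[(N)] Every number in $\K$ is a Church numeral.
\item[(P)] For $n\geq1$, every member of $\K$ of type $x^n\vdash x$ is a projection.
\end{itemize}
Let $S:E^n\vdash E^n$ be the cyclic shift $S(e_0,\ldots,e_{n-1})=(e_1,\ldots,e_{n-1},e_0)$, so that $\pi_0\circ S^m=\pi_{m\bmod n}$.

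\begin{lemma}\label{num}
Distinct projections $x^n\vdash x$ are distinct transformations, and so are distinct Church numerals. Condition {\rm(N)} implies {\rm(P)}.
\end{lemma}

\begin{proof}
Two distinct parallel morphisms of $\C$ separate any two projections. The $m$-th and $m'$-th Church numerals are then separated by $f=S$, with $n>m,m'$.

Assume (N), and let $\iota:x^n\vdash x$ be in $\K$. Its composite
\[
(f,e)\mapsto\iota(e,f(e),\ldots,f^{n-1}(e))
\]
is a Church numeral, say the $m$-th. Hence $\iota(\vec e,S\vec e,\ldots,S^{n-1}\vec e\,)=S^m\vec e$ for $\vec e\in E^n$. Apply $\pi_0$ to both sides. Since $\iota$ is natural, we obtain $\iota(\vec e\,)=e_{m\bmod n}$.
\end{proof}

\section{The head of a composable transformation}

We define contexts and pure formulae by simultaneous induction. A \emph{context} is a finite, possibly empty, product of pure formulae. A \emph{pure formula} has the form $\Gamma\to q$, with $\Gamma$ a context and $q$ a letter. We identify $q$ with $\I\to q$. Every formula is canonically isomorphic to a context.

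In this section $\K$ is a closed class satisfying (P), and
\[
\varphi:\Gamma\vdash p,\qquad \Gamma=(\Gamma_1\to p_1)\times\cdots\times(\Gamma_n\to p_n),
\]
is a member of $\K$. An element $G\in\Gamma[Z]$ is a tuple of functions $G_l\in(\Gamma_l[Z]\to Z_{p_l})$. We are going to show that $\varphi(G)$ has the form $G_i(\theta)$, with $i$ independent of $Z$ and $G$. To find $i$ and $\theta$, we let each function $G_l$ attach a label to its output, and we read the label on the output of $\varphi$.

Put $J=\{l\mid p_l=p\}$, $J_0=J\cup\{0\}$ and $\Gamma_0=p$. A \emph{labelling in} an object $E$ is a tuple $c$ of elements
\[
c_l\in(\Gamma_l[Z]\to E),\qquad l\in J_0.
\]
Let $Y$ be the assignment with $Y_p=Z_p\times E$ and $Y_q=Z_q$ for $q\neq p$. Define $r$ from $Y$ to $Z$ and $s$ from $Z$ to $Y$ by
\[
r_p(z,e)=z,\qquad s_p(z)=(z,c_0(z)),
\]
and by identities at the other letters. For $h\in\Gamma_l[Y]$ write $\bar h=\Gamma_l(s,r)(h)\in\Gamma_l[Z]$. We define $G^c\in\Gamma[Y]$ by
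\[
G^c_l(h)=\begin{cases}(G_l(\bar h),\,c_l(\bar h))&\text{if }l\in J,\\ G_l(\bar h)&\text{if }l\notin J,\end{cases}
\]
and we let
\[
U(G,c)\in E\quad\text{be the second component of}\quad\varphi_Y(G^c)\in Z_p\times E.
\]
The element $G^c$ is given by a $\lambda$-term in $G$ and $c$. So if $E$ interprets a new letter $x$, then
\[
U:\Gamma\times\prod_{l\in J_0}(\Gamma_l\to x)\vdash x
\]
is a composite of $\varphi$, with $p\times x$ substituted for $p$. Hence $U\in\K$.

\begin{lemma}\label{label}
{\rm(a)} For every morphism $g:E\vdash E'$ we have $U(G,g\circ c)=g(U(G,c))$. In particular, $U(G,\langle c,c'\rangle)=(U(G,c),U(G,c'))$.

{\rm(b)} Let $c^G$ be the labelling in $Z_p$ with $c^G_0=\id$ and $c^G_l=G_l$ for $l\in J$. Then $U(G,c^G)=\varphi(G)$.
\end{lemma}

\begin{proof}
(a) The letter $x$ occurs only positively in the source and target of $U$, so $U$ is natural in $x$. For the second claim apply the first to the two projections.

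(b) For this labelling $s_p$ is the diagonal of $Z_p$, so $s:Z\vdash Y$ is a morphism. Define $w\in\Gamma(Y,Z)$ by $w_l=G_l\circ\Gamma_l(1,r)$. Since $r\circ s=1$,
\begin{align*}
\Gamma(s,1)(w)_l&=w_l\circ\Gamma_l(1,s)=G_l,\\
\Gamma(1,s)(w)_l&=s_{p_l}\circ w_l\circ\Gamma_l(s,1)=s_{p_l}\circ G_l\circ\Gamma_l(s,r)=G_l^{c^G}.
\end{align*}
Dinaturality of $\varphi$ along $s$ gives $\varphi_Y(G^{c^G})=s_p(\varphi_Z(G))=(\varphi_Z(G),\varphi_Z(G))$.
\end{proof}

For $\vec e=(e_l)_{l\in J_0}$, let $V(G,\vec e\,)$ be $U(G,c)$ for the labelling $c$ whose $l$-th component is constantly $e_l$. Then $V:\Gamma\times x^{J_0}\vdash x$ is in $\K$. The next lemma excludes the behaviour seen in Example~\ref{fix}, and it uses the same substitution.

\begin{lemma}\label{index}
There is an $i\in J$ such that $V(G,\vec e\,)=e_i$ for all $Z$, $E$, $G$ and $\vec e$.
\end{lemma}

\begin{proof}
Let $L$ consist of $p$ and the letters of $\Gamma$. Let $y$ be a new letter, interpreted by an object $X$. Write $Z^X$ for the assignment obtained from $Z$ by replacing $Z_q$ with $Z_q^X$ for $q\in L$. Let $\kappa:Z\vdash Z^X$ form constant functions, and for $\xi\in X$ let $\ev_\xi$, from $Z^X$ to $Z$, be evaluation at $\xi$.

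For $W\in(X\to\Gamma[Z])$ define $\widehat W\in\Gamma[Z^X]$ by
\[
\widehat W_l(h)=\lambda\xi.\;W(\xi)_l\bigl(\Gamma_l(\kappa,\ev_\xi)(h)\bigr),
\]
and put $\chi_X(W,\vec e\,)=V_{Z^X}(\widehat W,\vec e\,)$. Then $\chi:(y\to\Gamma)\times x^{J_0}\vdash x$ is a composite of $V$, with $y\to q$ substituted for each $q\in L$. The letter $y$ occurs only negatively in its source and does not occur in its target. Therefore
\begin{equation}\label{chi}
\chi_X(W\circ g,\vec e\,)=\chi_{X'}(W,\vec e\,)
\end{equation}
for every morphism $g:X\vdash X'$ and every $W\in(X'\to\Gamma[Z])$.

Let $P=\prod_{q\in L}Z_q$. For $z\in P$ let $K(z)\in\Gamma[Z]$ be the tuple of constant functions $K(z)_l=\lambda h.\,z_{p_l}$. Given $G\in\Gamma[Z]$, take
\[
X'=\Gamma[Z]\to\Gamma[Z],\qquad W=\lambda b.\,b(G).
\]
We apply (\ref{chi}) to two morphisms, neither of which depends on $G$.

The first is the name $g_1:1\vdash X'$ of the identity. The function $W\circ g_1$ has the single value $G$, so $\widehat{W\circ g_1}$ is the transport of $G$ along the isomorphism $\kappa:Z\vdash Z^1$. Hence $\chi_1(W\circ g_1,\vec e\,)=V_Z(G,\vec e\,)$.

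The second is $g_2:P\vdash X'$, given by $g_2(z)=\lambda G'.\,K(z)$. Here $W\circ g_2=K$. Moreover $\widehat K=K(\pi)$, where $\pi\in\prod_{q\in L}Z_q^P$ is the tuple of projections and $K(\pi)$ is formed over $Z^P$. So the two applications of (\ref{chi}) give
\[
V_Z(G,\vec e\,)=V_{Z^P}(K(\pi),\vec e\,).
\]

Now $(z,\vec e\,)\mapsto V(K(z),\vec e\,)$ is a composite of $V$ of type $\prod_{q\in L}q\times x^{J_0}\vdash x$, and it is natural in the letters of $L$. By naturality along the morphisms $Z_q^P\vdash 1$,
\[
V_{Z^P}(K(\pi),\vec e\,)=\iota(\vec e\,),
\]
where $\iota(\vec e\,)=V(K(\ast),\vec e\,)$ is computed with $\I$ substituted for all the letters of $L$. The transformation $\iota:x^{J_0}\vdash x$ is in $\K$, so by (P) it is the $i$-th projection for some $i\in J_0$.

Finally, the functions in $K(\ast)$ and the labels are constant, so $K(\ast)^c$ does not depend on $c_0$. Thus $\iota$ does not depend on $e_0$. As $\C$ is not a preorder, $i\neq0$.
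\end{proof}

We call this $i$ the \emph{head} of $\varphi$.

\begin{lemma}\label{inner}
{\rm(a)} For every element $g\in(E\to E')$ we have $U(G,g\circ c)=g(U(G,c))$.

{\rm(b)} If $c$ and $c'$ are labellings in $E$ with $c_i=c'_i$, then $U(G,c)=U(G,c')$.
\end{lemma}

\begin{proof}
(a) Consider the labelling $d_l(h)=(g,c_l(h))$ in $(E\to E')\times E$. Its first component is constant, so Lemmata \ref{label}(a) and \ref{index} give $U(G,d)=(g,U(G,c))$. Now apply Lemma~\ref{label}(a) to the evaluation morphism.

(b) Let $b_l\in(E\times E\to E)$ be the second projection for $l=i$, and the first projection for $l\neq i$. Consider the labelling $d_l(h)=(b_l,c_l(h),c'_l(h))$. By the same two lemmata,
\[
U(G,d)=(b_i,U(G,c),U(G,c')).
\]
Let $g$ be the morphism $(b,e,e')\mapsto b(e,e')$. Since $c_i=c_i'$, we have $g\circ d=c$. Hence $U(G,c)=g(U(G,d))=U(G,c')$.
\end{proof}

Write $\Gamma_i=(\Delta_1\to q_1)\times\cdots\times(\Delta_m\to q_m)$. We have now everything needed for the main result of this section.

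\begin{theorem}\label{head}
There are transformations $\psi_j:\Gamma\times\Delta_j\times q_j\vdash q_j$ in $\K$, for $1\leq j\leq m$, such that $\psi_j(G,k,e)=\psi_j(G,k,e')$ for all $G,k,e,e'$, and
\begin{equation}\label{dec}
\varphi(G)=G_i\bigl(\lambda k.\,\psi_1(G,k,h_1(k)),\;\ldots,\;\lambda k.\,\psi_m(G,k,h_m(k))\bigr)
\end{equation}
for all $G\in\Gamma[Z]$ and $h\in\Gamma_i[Z]$.
\end{theorem}

\begin{proof}
Let $\psi_j(G,k,e)=U(G,c)$, where $c$ is the labelling in $Z_{q_j}$ with $c_i(h')=h'_j(k)$ and with $c_l$ constantly $e$ for $l\neq i$. This is a composite of $U$, with $q_j$ substituted for $x$. It does not depend on $e$, by Lemma~\ref{inner}(b).

Given $G$ and $h$, let $d$ be the labelling in $\Gamma_i[Z]$ with $d_i=\id$ and with $d_l$ constantly $h$ for $l\neq i$. Put $\theta=U(G,d)\in\Gamma_i[Z]$. Lemma~\ref{inner}(a), with $g=\lambda h'.\,h'_j(k)$, gives
\[
\theta_j(k)=\psi_j(G,k,h_j(k)).
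\]
With $g=G_i$ it gives $G_i(\theta)=U(G,G_i\circ d)$. The labellings $G_i\circ d$ and $c^G$ have the same $i$-th component. So $G_i(\theta)=U(G,c^G)=\varphi(G)$, by Lemmata \ref{inner}(b) and \ref{label}(b).
\end{proof}

The idle arguments $e$ and $h$ are there because the objects $Z_q$ need not have elements. They will be removed in the next section.

\section{Numbers and canonical transformations}

Theorem~\ref{head} can be applied again to each $\psi_j$. Example~\ref{fin} shows that this process need not stop. We prove that it stops under condition (N).

With $\Gamma$, $\Gamma_i$, $\Delta_j$ and $q_j$ as in Section~3, a \emph{long term} of type $\Gamma\vdash p$ is an expression
\[
G_i(\lambda k.\,t_1,\ldots,\lambda k.\,t_m),
\]
where $p_i=p$ and each $t_j$ is a long term of type $\Gamma\times\Delta_j\vdash q_j$.

To measure terms and transformations, substitute $y\to y$ for every letter, and take a variable $f$ of type $y\to y$. For each pure formula $A$ we define a term $u_A$ of the resulting type. For a context $\Delta$, we let $u_\Delta$ be the tuple of these terms. If $A$ is $\prod_{j=1}^m(\Delta_j\to q_j)\to q$, then
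\[
u_A(h)=f\circ h_1(u_{\Delta_1})\circ\cdots\circ h_m(u_{\Delta_m}).
\]
In particular $u_q=f$.

\begin{lemma}\label{idle}
Let $t$ be a long term of type $\Gamma\times q\vdash p$, and let $e$ be its variable for the last factor $q$. If the transformation defined by $t$ does not depend on $e$, then $e$ does not occur in $t$.
\end{lemma}

\begin{proof}
Let $b$ be the number of occurrences of $e$ in $t$, and let $a$ be the number of occurrences of other variables at the heads of its long subterms. By induction on $t$, its value at $(u_\Gamma,f^n)$ is $f^{a+nb}$. This does not depend on $n$, so $b=0$ by Lemma~\ref{num}.
\end{proof}

\begin{theorem}\label{main}
A closed class consists of canonical transformations iff all its numbers are Church numerals.
\end{theorem}

\begin{proof}
The ``only if'' part is immediate. Let $\K$ satisfy (N). By Lemma~\ref{num} it satisfies (P), so Section~3 applies.

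For $\varphi:\Gamma\vdash p$ in $\K$, the transformation $(f,e)\mapsto\varphi(u_\Gamma)(e)$ is a composite of $\varphi$, and it is a number. By (N) and Lemma~\ref{num}, there is a unique natural number $|\varphi|$ such that
\[
\varphi(u_\Gamma)=f^{|\varphi|}.
\]
We prove by induction on $|\varphi|$, for all $\Gamma$ and $p$ simultaneously, that $\varphi$ is defined by a long term.

Take $i$ and $\psi_1,\ldots,\psi_m$ from Theorem~\ref{head}. Put $G=u_\Gamma$ and $h=u_{\Gamma_i}$ in (\ref{dec}). Since $\psi_j$ does not depend on its last argument, we get
\[
f^{|\varphi|}=f\circ\psi_1(u_\Gamma,u_{\Delta_1},f)\circ\cdots\circ\psi_m(u_\Gamma,u_{\Delta_m},f)=f^{1+|\psi_1|+\cdots+|\psi_m|}.
\]
By Lemma~\ref{num}, $|\psi_j|<|\varphi|$ for every $j$. So each $\psi_j$ is defined by a long term $t_j$. By Lemma~\ref{idle} this term does not contain the last variable, and hence $\psi_j(G,k,e)=t_j(G,k)$.

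Now let $Z$ and $G\in\Gamma[Z]$ be arbitrary. The terms $t_j$ supply an element
\[
h=(\lambda k.\,t_1(G,k),\ldots,\lambda k.\,t_m(G,k))\in\Gamma_i[Z].
\]
For this $h$, equation (\ref{dec}) reads $\varphi(G)=G_i(h)$. The right-hand side is a long term.

Finally, let $\varphi:A\vdash B$ be any member of $\K$. Composing with canonical isomorphisms, we may assume that $A$ is a context and that $B=\prod_j(\Delta_j\to q_j)$. Each transformation $(a,k)\mapsto\varphi(a)_j(k)$ is a composite of $\varphi$ of type $A\times\Delta_j\vdash q_j$, so it is canonical. Therefore $\varphi$ is canonical.
\end{proof}

Condition (N) can be read off from the category when $\C$ has a natural numbers object $(N,0,\su)$. Write $\bar m=\su^m\circ 0$, and consider the following two properties.
\begin{itemize}
\item[(C1)] The identity functor of $\C$ has no natural endomorphism except the identity.
\item[(C2)] Every morphism $1\vdash N$ is $\bar m$ for some natural number $m$.
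\end{itemize}
Recursion gives elements $f^\nu(e)$ for $\nu\in N$, with $f^{\bar m}=f^m$. So the $\bar m$ are pairwise distinct, by Lemma~\ref{num}.

\begin{lemma}\label{standard}
If\/ {\rm(C1)} and {\rm(C2)} hold, then every closed class satisfies {\rm(N)}.
\end{lemma}

\begin{proof}
We first prove (P). Let $\iota:x^n\vdash x$ be in $\K$. It is natural, so $\iota(e,\ldots,e)=e$ by (C1). Let $g\in(E\to E')$. By naturality along the projections,
\[
\iota((g,e_0),\ldots,(g,e_{n-1}))=(g,\iota(\vec e\,)).
\]
Naturality along evaluation then gives $\iota(g(e_0),\ldots,g(e_{n-1}))=g(\iota(\vec e\,))$. By (C2), $\iota(\bar0,\ldots,\overline{n-1})=\bar m$ for some $m$. Applying $g=\lambda\nu.\,\pi_0(S^\nu\vec e\,)$ to this equation, we obtain $\iota(\vec e\,)=e_{m\bmod n}$.

Now let $\varphi$ be a number in $\K$. By (C2), $\varphi(\su,0)=\bar m$ for some $m$. We show by induction on $m$ that $\varphi$ is a Church numeral, using Theorem~\ref{head}. If the head of $\varphi$ is the factor $p$, then $\varphi(f,e)=e$. If it is the factor $p\to p$, take $h=e$ in (\ref{dec}). Then $\varphi(f,e)=f(\varphi'(f,e))$ for a number $\varphi'$ in $\K$. By (C2), $\varphi'(\su,0)=\overline{m'}$ for some $m'$, and so $m=m'+1$. Hence $\varphi'$ is a Church numeral, and so is $\varphi$.
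\end{proof}

For the necessity of (C1) and (C2) we use logical relations \cite{R83,MS93}. Suppose $\C$ has finite limits. A \emph{relation} $R$ between $Z$ and $Z'$ is a family of subobjects $R_q$ of $Z_q\times Z'_q$. It extends to subobjects $R_A$ of $A[Z]\times A[Z']$ in the usual way: componentwise on products, while two functions are related when they send related arguments to related values. A transformation $\varphi:A\vdash B$ is \emph{invariant} if $\varphi_Z\times\varphi_{Z'}$ maps $R_A$ into $R_B$ for all $R$. The following is essentially known (cf.\ \cite{PA93}).

\begin{lemma}\label{rel}
Every invariant transformation is composable.
\end{lemma}

\begin{proof}
Canonical transformations are invariant, by the fundamental lemma of logical relations. Invariance is preserved by substitution, $\times$ and $\circ$. So it suffices to show that invariance implies (D).

Let $R$ be the graph of $f:Z\vdash Z'$. A simultaneous induction on $A$ gives the following two facts.
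\begin{itemize}
\item If $w\in A(Z',Z)$, then $(A(f,1)(w),A(1,f)(w))\in R_A$.
\item If $(a,a')\in R_A$, then $A(1,f)(a)=A(f,1)(a')$.
\end{itemize}
Apply the first to the source of the transformation and the second to its target.
\end{proof}

\begin{theorem}\label{nno}
Let $\C$ have a natural numbers object. If\/ {\rm(C1)} and {\rm(C2)} hold, then a transformation is composable iff it is canonical. If $\C$ has finite limits, this equivalence in turn implies {\rm(C1)} and {\rm(C2)}.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{standard} and Theorem~\ref{main}, together with the dinaturality of canonical transformations.

For the second, assume that composable transformations are canonical. A natural endomorphism of the identity functor commutes with projections and preserves every subobject. So it is an invariant transformation $p\vdash p$. By Lemma~\ref{rel} it is canonical, and hence it is the identity.

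Next let $\nu:1\vdash N$. A related pair $(f,f')$ restricts to an endomap of $R_p$. By uniqueness of recursion, the $\nu$-th iterate of this endomap projects to $f^\nu$ and $f'^{\,\nu}$. So the number $(f,e)\mapsto f^\nu(e)$ is invariant, and therefore a Church numeral. Evaluating it at $(\su,0)$ gives $\nu=\bar m$ for some $m$.
\end{proof}

\begin{example}
Every well-pointed category satisfies (C1). So Theorem~\ref{nno} applies to sets, to posets, to directed complete posets (without a required least element), to compactly generated Hausdorff spaces, and to partial equivalence relations on the natural numbers.

A category of presheaves satisfies (C2) iff its base category is connected, and (C1) iff its base category does. So the theorem applies to simplicial sets. It does not apply to $H$-sets for a group $H$ with nontrivial centre: there the action of a nontrivial central element is composable but not canonical.
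\end{example}

\begin{corollary}\label{dich}
All dinatural transformations over $\C$ are canonical iff they are closed under composition and the dinatural numbers are Church numerals. If $\C$ has a natural numbers object and satisfies {\rm(C1)} and {\rm(C2)}, then the dinatural transformations are closed under composition iff all of them are canonical.
\end{corollary}

\begin{proof}
Canonical transformations are dinatural and closed under composition. Conversely, suppose that dinatural transformations compose. They are always closed under $\times$, and they are closed under substitution by Lemma~\ref{subst}. So they form a closed class, and Theorems \ref{main} and \ref{nno} apply.
\end{proof}

Over a category that is not a preorder, two $\lambda$-terms define the same transformation only if they are $\beta\eta$-equal \cite{S95,DP00}. So under the hypotheses of Theorem~\ref{nno}, the composable transformations form the free cartesian closed category on the letters. No strengthening of dinaturality can produce a larger category closed under substitution.

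Let us compare these results with earlier ones. The characterizations of $\lambda$-definability at all types due to Plotkin \cite{Pl80} and to Jung and Tiuryn \cite{JT93} use Kripke relations. Pistone \cite{Pi19} relates typability to a syntactic form of dinaturality, for elements that are already known to be untyped $\lambda$-terms. Full completeness theorems based on dinaturality have been proved for fragments of linear logic in particular categories (see \cite{BS96}, and the survey in \cite{DHPP26}). Blute \cite{B93} ties compositionality to coherence in the linear setting, and Corollary~\ref{dich} may be seen as a cartesian counterpart, with full completeness in place of coherence.

The plan of finding a head variable and then decreasing a norm is that of the decomposition lemmata of game semantics, axiomatized by Abramsky \cite{A00}. What is new here is that the decomposition follows from composability alone. The terms $u_A$ are in the style of Gandy's measures \cite{G80}. The reduction to a single test type is analogous to Statman's reduction for equations \cite{St82}.

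\section{Bicartesian closed transformations}

Now let $\C$ be bicartesian closed, and admit $+$ and $\Oh$ in formulae, substitutions and $\lambda$-terms. The definitions of Section~2 are understood accordingly. Canonical transformations are still dinatural, by the final theorem of \cite{P03}, and so they are composable.

Call a formula \emph{positive} if $+$ and $\Oh$ occur in it only positively, and \emph{negative} if they occur in it only negatively.

\begin{theorem}\label{sums}
Let $\K$ be a closed class of bicartesian closed transformations whose numbers are Church numerals. Then every member $\varphi:A\vdash B$ of $\K$ with $A$ negative and $B$ positive is canonical. In particular, if $\C$ has a natural numbers object and satisfies {\rm(C1)} and {\rm(C2)}, a transformation of such a type is composable iff it is canonical.
\end{theorem}

\begin{proof}
The members of $\K$ whose types are free of $+$ and $\Oh$ form a closed class in the sense of Section~2. They are canonical by Theorem~\ref{main}, and we reduce to this case.

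Choose a new letter $o$, and a new letter $x_{C+D}$ for each subformula $C+D$ of $A$ or $B$. For subformulae $F$ define $F^*$ by $\Oh^*=o$ and $(C+D)^*=x_{C+D}$, letting $^*$ fix letters and $\I$ and commute with $\times$ and $\to$. Let $\Theta$ be the product of the formulae
\[
(C^*\to x_{C+D})\times(D^*\to x_{C+D}),
\]
and let $k$ be a variable of type $\Theta$, with components $k^1_{C+D}$ and $k^2_{C+D}$.

We define $\lambda$-terms $\alpha_F$ from $F$ to $F^*$ for $F$ positive, and $\beta_F$ from $F^*$ to $F$ for $F$ negative, with $k$ as a parameter. They are identities on letters and $\I$, and they act componentwise on products. The term $\alpha_\Oh$ is the map out of the initial object, and
\begin{gather*}
\alpha_{C+D}=[\,k^1_{C+D}\circ\alpha_C,\;k^2_{C+D}\circ\alpha_D\,],\\
\alpha_{C\to D}(h)=\alpha_D\circ h\circ\beta_C,\qquad
\beta_{C\to D}(h)=\beta_D\circ h\circ\alpha_C.
\end{gather*}
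Then $\varphi^*(k,a)=\alpha_B(\varphi(\beta_A(a)))$ is a composite of $\varphi$ of type $\Theta\times A^*\vdash B^*$. This type is free of $+$ and $\Oh$, so $\varphi^*$ is canonical.

Substitute $C+D$ for $x_{C+D}$ and $\Oh$ for $o$, and let $k$ be the tuple of coproduct injections. Then $F^*$ becomes $F$, and by induction $\alpha_F$ and $\beta_F$ become identities. Thus $\varphi^*$ becomes $\varphi$, which is therefore canonical. The last claim follows by Lemma~\ref{standard}.
\end{proof}

One negative occurrence of $+$ in $A\to B$ is enough to make the theorem fail in the category of sets. Lemma~\ref{rel} holds there for bicartesian closed formulae, with the same proof, if we put $R_{A+B}=R_A+R_B$ and $R_\Oh=\emptyset$. Write $2$ for $\I+\I$.

\begin{example}
For a set $M$ of infinite binary sequences, let
\[
\varphi_M:(p\to p)\times p\times(p\to2)\vdash2
\]
test whether the sequence $(a(f^n(e)))_{n\geq0}$ belongs to $M$, given $(f,e,a)$. Related arguments yield the same sequence, so $\varphi_M$ is invariant and hence composable. Different sets $M$ give different transformations, whereas only countably many transformations are canonical.
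\end{example}

The next example shows that the failure is not merely due to performing infinitely many canonical tests at once.

\begin{example}
Consider the type $(p\to p)\to2\vdash2$, with argument $G$. In a normal term of this type, take an argument of $G$ that lies within no other argument of $G$. The only element of type $p$ it can return is its own bound variable, so it denotes the identity. Hence every canonical transformation of this type is a function of $G(\id)$.

For $G\in((X\to X)\to2)$ define subsets of $X$ by
\[
T_0=X,\qquad T_{n+1}=\{z\mid G(h_{n,z})\neq G(\id)\},
\]
where $h_{n,z}$ sends $T_n$ to $z$ and fixes the other points. Let $\varphi(G)$ test whether all the $T_n$ are nonempty.

Suppose that $G$ and $G'$ are related by $R\subseteq X\times X'$. Then $G(\id)=G'(\id)$. By induction on $n$, if $(z,z')\in R$, then $z\in T_n$ iff $z'\in T'_n$. Now let $z\in T_{n+1}$. If the domain of $R$ missed $T_n$, then $h_{n,z}$ would be related to the identity of $X'$, and we would have $G(h_{n,z})=G'(\id)=G(\id)$. So the domain of $R$ meets $T_n$, and $T'_n$ is nonempty. Together with the symmetric argument, this shows that $\varphi$ is invariant, and hence composable.

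Finally, let $X$ have two elements. Then $\varphi$ accepts the $G$ that is true only at $\id$, and rejects the $G$ that is always true. So $\varphi$ is not a function of $G(\id)$.
\end{example}

Thus the converse of Petri\'c's theorem, in the form considered here, holds for all cartesian closed types and for positive coproducts, but not for all bicartesian closed types over sets. The proof in Section~3 breaks down for a hypothesis with values in $2$, because its output cannot carry a label. We have not treated negative occurrences of $\Oh$ alone. We also leave open whether some bicartesian closed category, defined independently of syntax, satisfies the converse at all types. For definability with sums by means of Grothendieck logical relations, see \cite{FS99}.

\begin{thebibliography}{99}

\bibitem{A00} S. Abramsky, Axioms for definability and full completeness, in: \emph{Proof, Language and Interaction}, MIT Press, 2000, 55--75.

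\bibitem{BFSS90} E. S. Bainbridge, P. J. Freyd, A. Scedrov and P. J. Scott, Functorial polymorphism, \emph{Theoret. Comput. Sci.} 70 (1990), 35--64.

\bibitem{B93} R. Blute, Linear logic, coherence and dinaturality, \emph{Theoret. Comput. Sci.} 115 (1993), 3--41.

\bibitem{BS96} R. Blute and P. J. Scott, Linear L\"auchli semantics, \emph{Ann. Pure Appl. Logic} 77 (1996), 101--142.

\bibitem{DHPP26} H. Devarajan, D. J. D. Hughes, G. Plotkin and V. Pratt, Observational full completeness for multiplicative linear logic in Chu spaces, arXiv:2612.05047, 2026.

\bibitem{DP00} K. Do\v sen and Z. Petri\'c, The maximality of the typed lambda calculus and of cartesian closed categories, \emph{Publ. Inst. Math. (Beograd)} 68(82) (2000), 1--19.

\bibitem{DS70} E. Dubuc and R. Street, Dinatural transformations, in: \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, Springer, 1970, 126--137.

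\bibitem{EK66} S. Eilenberg and G. M. Kelly, A generalization of the functorial calculus, \emph{J. Algebra} 3 (1966), 366--375.

\bibitem{FS99} M. Fiore and A. Simpson, Lambda definability with sums via Grothendieck logical relations, in: \emph{Typed Lambda Calculi and Applications}, Lecture Notes in Comput. Sci. 1581, Springer, 1999, 147--161.

\bibitem{G80} R. O. Gandy, Proofs of strong normalization, in: \emph{To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980, 457--477.

\bibitem{GSS92} J.-Y. Girard, A. Scedrov and P. J. Scott, Normal forms and cut-free proofs as natural transformations, in: \emph{Logic from Computer Science}, MSRI Publ. 21, Springer, 1992, 217--241.

\bibitem{JT93} A. Jung and J. Tiuryn, A new characterization of lambda definability, in: \emph{Typed Lambda Calculi and Applications}, Lecture Notes in Comput. Sci. 664, Springer, 1993, 245--257.

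\bibitem{LS86} J. Lambek and P. J. Scott, \emph{Introduction to Higher Order Categorical Logic}, Cambridge University Press, 1986.

\bibitem{MS21} G. McCusker and A. Santamaria, Composing dinatural transformations: towards a calculus of substitution, \emph{J. Pure Appl. Algebra} 225 (2021), 106689.

\bibitem{MS93} J. C. Mitchell and A. Scedrov, Notes on sconing and relators, in: \emph{Computer Science Logic}, Lecture Notes in Comput. Sci. 702, Springer, 1993, 352--378.

\bibitem{PR98} R. Par\'e and L. Rom\'an, Dinatural numbers, \emph{J. Pure Appl. Algebra} 128 (1998), 33--92.

\bibitem{P03} Z. Petri\'c, G-dinaturality, \emph{Ann. Pure Appl. Logic} 122 (2003), 131--173.

\bibitem{Pi19} P. Pistone, On completeness and parametricity in the realizability semantics of System F, \emph{Log. Methods Comput. Sci.} 15(4) (2019), paper 6.

\bibitem{Pl80} G. D. Plotkin, Lambda-definability in the full type hierarchy, in: \emph{To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980, 363--373.

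\bibitem{PA93} G. Plotkin and M. Abadi, A logic for parametric polymorphism, in: \emph{Typed Lambda Calculi and Applications}, Lecture Notes in Comput. Sci. 664, Springer, 1993, 361--375.

\bibitem{R83} J. C. Reynolds, Types, abstraction and parametric polymorphism, in: \emph{Information Processing 83}, North-Holland, 1983, 513--523.

\bibitem{S95} A. K. Simpson, Categorical completeness results for the simply-typed lambda-calculus, in: \emph{Typed Lambda Calculi and Applications}, Lecture Notes in Comput. Sci. 902, Springer, 1995, 414--427.

\bibitem{St82} R. Statman, Completeness, invariance and $\lambda$-definability, \emph{J. Symbolic Logic} 47 (1982), 17--26.

\end{thebibliography}

\end{document}
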